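\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\isr}{\textsf{Independent Set Reconfiguration}}
\newcommand{\sisr}{\textsf{Shortest Reconfiguration}}
\newcommand{\gcsp}{\textsf{Grid CSP}}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Hardness of token sliding on interval graphs and directed path graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is NP-hard to find a shortest token sliding sequence between two independent sets of an interval graph. The problem is XNLP-complete when parameterized by the number $k$ of tokens. We decide in time $n^{\Oh(\min(k,\sqrt{\ell}))}$ whether $\ell$ moves suffice, and show that under the Exponential Time Hypothesis this exponent is optimal in both parameters.

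When intervals of a line are replaced by directed paths in a tree, even the existence of a sequence becomes PSPACE-complete to decide, and this holds at bounded bandwidth. In particular, token sliding is PSPACE-complete on chordal graphs of bounded clique number.
\end{abstract}

\section{Introduction}

Let $I$ and $J$ be independent sets of size $k$ in a graph $G$, and put a token on every vertex of $I$. A \emph{move} slides one token along an edge, and it is allowed if the tokens afterwards occupy an independent set of size $k$. A sequence of moves that ends with the tokens on $J$ is a \emph{reconfiguration sequence} from $I$ to $J$. If there is one, then $I$ and $J$ are \emph{reconfigurable}. The problem \isr\ asks whether $I$ and $J$ are reconfigurable. In \sisr\ we are also given an integer $\ell$, and we ask whether at most $\ell$ moves suffice.

The first problem is PSPACE-complete on planar graphs~\cite{HD} and on graphs of bounded bandwidth~\cite{W}. It was recently shown to be NP-hard at treewidth four~\cite{AHMS}. Among chordal graphs, it is solvable in polynomial time on trees~\cite{trees}, block graphs~\cite{FP} and interval graphs~\cite{BB}. On the other hand, it is PSPACE-complete on split graphs~\cite{split} and NP-hard on chordal graphs with clique trees of bounded degree~\cite{ANT}. For chordal graphs of bounded clique number, Bartier, Bousquet and Mouawad~\cite{BBM} proved that it is fixed-parameter tractable in $k$. To our knowledge, neither a polynomial time algorithm nor a hardness result was known for this last class.

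Much less is known about \sisr, mainly because tokens may have to make detours to let each other move. Yamada and Uehara~\cite{YU} solved it in polynomial time on proper interval graphs, trivially perfect graphs and caterpillars. All three are subclasses of interval graphs, and the full class remained open. Bria\'nski, Felsner, Hodor and Micek~\cite{BFHM} then showed that two reconfigurable sets in an $n$-vertex interval graph are joined by a sequence of $\Oh(kn^2)$ moves, which can be found in polynomial time. Their result puts \sisr\ on interval graphs in NP, but it does not say how to find an optimal sequence. Two closely related problems are easy on interval graphs: shortest sequences can be computed in polynomial time when tokens may jump~\cite{KMM}, and when they slide between dominating sets~\cite{KS}.

\subsection{Our results}

We determine the complexity of \sisr\ on interval graphs.

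\begin{theorem}\label{thm:np}
\sisr\ is NP-complete on interval graphs.
\end{theorem}

The problem remains hard when there are few tokens or few moves. Below, ETH is the Exponential Time Hypothesis.

\begin{theorem}\label{thm:param}
On interval graphs, \sisr\ is XNLP-complete when parameterized by $k$, and W[1]-hard when parameterized by $k+\ell$. Unless ETH fails, it cannot be solved in time $f(k)\cdot n^{o(k)}$ or in time $f(\ell)\cdot n^{o(\sqrt{\ell})}$, for any computable function $f$.
\end{theorem}

Breadth-first search through all independent sets of size $k$ takes time $n^{\Oh(k)}$, so the first of these two lower bounds is tight. So is the second.

\begin{theorem}\label{thm:algorithm}
\sisr\ can be solved in time $n^{\Oh(\sqrt{\ell})}$ on $n$-vertex interval graphs.
\end{theorem}

Interval graphs are exactly the graphs that are both chordal and incomparability graphs. It is shown in~\cite{BFHM} that \isr\ is PSPACE-hard on incomparability graphs of posets of bounded width. We prove a counterpart on the chordal side, for a class very close to interval graphs. A \emph{directed path graph} is the intersection graph of a family of directed paths in an oriented tree, where paths are viewed as sets of vertices~\cite{MW}. These graphs are chordal, and interval graphs are the case in which the tree is itself a directed path.

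\begin{theorem}\label{thm:pspace}
There is a constant $c$ such that \isr\ is PSPACE-complete on directed path graphs of bandwidth at most $c$. In particular, it is PSPACE-complete on chordal graphs of bounded clique number and bounded degree.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{PSPACE}$, the algorithm of~\cite{BBM} cannot be made polynomial. Unless $\mathrm{NP}=\mathrm{PSPACE}$, no polynomial bound like that of~\cite{BFHM} holds for directed path graphs.

Several questions remain. We do not know whether \sisr\ on interval graphs has a constant factor approximation, or whether it stays hard when the clique number is bounded. We have not tried to make the constant in Theorem~\ref{thm:pspace} small. Finally, the tree in our proof has many sources and many sinks, and we believe that this is necessary.

\begin{conjecture}
\isr\ is solvable in polynomial time on intersection graphs of directed paths in a tree whose edges are all oriented away from a root.
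\end{conjecture}

\section{Preliminaries}

We write $[q]$ for $\{1,\dots,q\}$. We identify the vertices of an interval graph with the intervals of a fixed representation. All intervals are open, so $(a,b)$ and $(b,c)$ are disjoint. Two intervals \emph{meet} if they intersect, and otherwise they \emph{miss} each other.

The intervals of an independent set are ordered from left to right. A move replaces an interval by one that meets it and misses all the others. Hence tokens never change their order, and we number them from left to right.

The class XNLP consists of the parameterized problems that can be solved nondeterministically in time $f(k)\cdot n^{\Oh(1)}$ and space $f(k)\log n$, for a computable $f$. Hardness is defined by parameterized logspace reductions, and it implies W[$t$]-hardness for every $t$, see~\cite{BGNS}.

An instance of \gcsp\ has a variable $z_{i,h}$ for each vertex $(i,h)$ of the $\kappa\times N$ grid. Each variable has a set of allowed values in $[d]$, and each edge of the grid has a set of allowed pairs of values. The question is whether some assignment satisfies all these constraints. We may assume that $\kappa,N\ge2$. We use the following known results.

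\begin{theorem}\label{thm:grid}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $N=\kappa$, \gcsp\ is NP-hard and is W[1]-hard parameterized by $\kappa$. Unless ETH fails, it cannot be solved in time $f(\kappa)\cdot d^{o(\kappa)}$ for any computable $f$.
\item For unrestricted $N$, \gcsp\ is XNLP-complete parameterized by $\kappa$.
\end{enumerate}
\end{theorem}

Part (i) holds already for the special case \textsf{Grid Tiling}, by a polynomial time reduction from \textsf{Clique}~\cite[Theorem~14.28]{book}. Part (ii) is due to Bodlaender and Szil\'agyi~\cite[Theorem~1]{BS}.

\section{Lower bound: The Reduction}

This section proves Theorems~\ref{thm:np} and~\ref{thm:param}. We first express \gcsp\ by inequalities, since these are what the endpoints of intervals can test. A similar step is used for geometric problems by Marx and Sidiropoulos~\cite{MS}.

A \emph{register system} consists of positive integers $m$, $S$, $q$, a set $F\subseteq\{2,\dots,S\}\times[m]$ of \emph{resets}, and functions $f_{s,j},g_{s,j}\colon[q]\to[q]$ for $s\in[S]$ and $j\in[m-1]$. A \emph{solution} gives a value $x_{s,j}\in[q]$ to each \emph{register} $j\in[m]$ in each \emph{stage} $s\in[S]$ so that
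\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $x_{s,j}=x_{s-1,j}$ whenever $s\ge2$ and $(s,j)\notin F$;
\item $f_{s,j}(x_{s,j})\le g_{s,j}(x_{s,j+1})$ for all $s\in[S]$ and $j\in[m-1]$.
\end{enumerate}

\begin{lemma}\label{lem:registers}
From an instance of \gcsp\ one can compute in logarithmic space a register system with $m\le2\kappa-1$, $S\le4(N-1)$ and $q\le d^4$ that has a solution if and only if the instance is satisfiable.
\end{lemma}

\begin{proof}
For $i\in[\kappa-1]$ and $h\in[N-1]$, the \emph{square} $(i,h)$ consists of the variables $z_{i,h}$, $z_{i+1,h}$, $z_{i,h+1}$, $z_{i+1,h+1}$. List the assignments of the square that satisfy all constraints inside it. If some list is empty, we output a fixed system without solutions. Otherwise we put $m=2\kappa-1$, $S=4(N-1)$, $q=d^4$, and pad every list to length $q$ by repetition.

For every $h\in[N-1]$, reset the even registers in stage $4h-3$ (if $h\ge2$) and the odd registers in stage $4h-1$. In stages $4h-3,\dots,4h$, we read the value of register $2i$ as an entry of the list of the square $(i,h)$. In stages $4h-3$ and $4h-2$, we require that registers $2i-1$ and $2i+1$ hold the values that this entry gives to $z_{i,h}$ and $z_{i+1,h}$, respectively. In stages $4h-1$ and $4h$, we require the same for $z_{i,h+1}$ and $z_{i+1,h+1}$.

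Each requirement is an equation $\varphi(x)=\psi(y)$ between the values of two consecutive registers, with $\varphi,\psi\colon[q]\to[q]$. It has two stages at its disposal, with no reset between them. We enforce it by taking $(f,g)=(\varphi,\psi)$ in the first stage and $(f,g)=(q+1-\varphi,\,q+1-\psi)$ in the second.

Register $2i-1$ keeps its value from stage $4h$ to stage $4h+1$. So all squares containing a given variable are compared with one and the same value. As every constraint lies inside some square, the system has a solution exactly when the instance is satisfiable.
\end{proof}

\begin{lemma}\label{lem:main}
From a register system one can compute in logarithmic space an interval graph with $\Oh(mSq^2)$ vertices and two independent sets $I$, $J$ of size $3m+1$ with the following property. There is a reconfiguration sequence from $I$ to $J$ of length at most $6m(2S+1)$ if and only if the system has a solution.
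\end{lemma}

We force the tokens to sweep back and forth across the origin, further out each time, as they do in the lower bound example of~\cite{BFHM}. The budget leaves a token exactly two moves for each crossing. So a single long interval has to reach both its old and its new position, while missing both of its neighbors. These conditions copy the registers from one side to the other and compare them.

\begin{proof}
Put $K=3m-1$, $T=2S+1$ and $\eps=1/(q+2)$. The tokens are numbered $0,\dots,K+1$. Register $j$ is carried by tokens $3j-2$ and $3j-1$. For $j<m$, token $3j$ compares registers $j$ and $j+1$. Tokens $0$ and $K+1$ are the \emph{sentinels}. Whenever $s\notin[S]$ or $j\notin[m-1]$, let $f_{s,j}$ be constantly $1$ and $g_{s,j}$ constantly $q$.

For $0\le t\le T+1$ and $0\le i\le K+1$ define
\[
c_t(i)=(-1)^t(t+1)(K+3)+i .
\]
\emph{Block} $t$ is the segment $[c_t(0)-1,\,c_t(K+1)+1]$. The blocks are pairwise disjoint. The odd ones lie to the left of $0$ and the even ones to the right. On each side they get further from $0$ as $t$ grows. Our graph has two kinds of intervals, \emph{rests} and \emph{long} intervals.

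\medskip\noindent\emph{Rests.}
Each block $t\in\{0,\dots,T\}$ has $K+1$ \emph{slots}. They are numbered $0,\dots,K$ if $t$ is odd, and $1,\dots,K+1$ if $t$ is even. Let $s=\lceil t/2\rceil$ and write $c$ for $c_t$. Each slot in the following table has one rest for every $x\in[q]$, and we call $x$ the \emph{value} of this rest.
\[
\begin{array}{lll}
\toprule
t & \text{slot } i & \text{rest of value } x\\
\midrule
\text{odd} & 3j-2,\ j\in[m] & \bigl(c(i-1)+g_{s,j-1}(x)\,\eps,\ \ c(i)+x\eps\bigr)\\[2pt]
\text{odd} & 3j,\ j\in[m-1] & \bigl(c(i)-\eps,\ \ c(i)+x\eps\bigr)\\[2pt]
\text{even} & 3j-1,\ j\in[m] & \bigl(c(i)-x\eps,\ \ c(i)+f_{s,j}(x)\,\eps\bigr)\\[2pt]
\text{even} & 3j,\ j\in[m-1] & \bigl(c(i-1)+x\eps,\ \ c(i)+\eps\bigr)\\
\bottomrule
\end{array}
\]
Every other slot $i$ has the single rest $(c(i)-\eps,\,c(i)+\eps)$. Note that every rest of slot $i$ contains $c(i)$ and is contained in $(c(i)-1,\,c(i)+1)$.

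Choose one rest from each slot of block $t$. Let $x_j$ be the value chosen in slot $3j-2$ if $t$ is odd, and in slot $3j-1$ if $t$ is even. We call $x_j$ the \emph{value of register $j$}. Let $y_j$ be the value chosen in slot $3j$. The choice is a \emph{filling} of the block if the rests are pairwise disjoint. Comparing the endpoints in consecutive slots, we see that this happens if and only if, for all $j\in[m-1]$,
\begin{equation}\label{eq:filling}
y_j\le g_{s,j}(x_{j+1})\ \ \text{when $t$ is odd,}\qquad\qquad f_{s,j}(x_j)\le y_j\ \ \text{when $t$ is even.}
\end{equation}

\medskip\noindent\emph{Long intervals.}
Each long interval belongs to a \emph{round} $t\in[T+1]$. Given $t$, let $\lambda$ be the odd and $\rho$ the even element of $\{t-1,t\}$. Every round $t$ has one \emph{gate}, namely
\[
\bigl(c_\lambda(0),\,c_\rho(0)\bigr)\ \text{ if $t$ is odd,}\qquad
\bigl(c_\lambda(K+1),\,c_\rho(K+1)\bigr)\ \text{ if $t$ is even.}
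\]
The rounds $t\in[T]$ also have \emph{doors}. Say that register $j$ is \emph{locked} in round $t$ if $t$ is even, or if $t=2s-1$ with $2\le s\le S$ and $(s,j)\notin F$. For $j\in[m]$ and $p=3j-2$, the doors of register $j$ are the intervals
\[
D_p(\alpha,\beta)=\bigl(c_\lambda(p)+\alpha\eps,\ \ c_\rho(p+1)-\beta\eps\bigr),\qquad \alpha,\beta\in\{0,\dots,q\},
\]
where we keep only those with $|\alpha-\beta|\le1$ if the register is locked. For $j\in[m-1]$ and $r=3j$, the doors of token $r$ are
\begin{align*}
E_r(\alpha)&=\bigl(c_\lambda(r)+(\alpha-1)\eps,\ \ c_\rho(r-1)+(\alpha+1)\eps\bigr),\quad\alpha\in[q], &&\text{if $t$ is even,}\\
E_r&=\bigl(c_\lambda(r),\ \ c_\rho(r-1)+(q+1)\eps\bigr) &&\text{if $t$ is odd.}
\end{align*}
This completes the graph. We record three properties, all immediate from the definitions.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item A long interval of round $t$ has its endpoints in blocks $t-1$ and $t$. Hence it contains $0$, contains every block $t'\le t-2$, and misses every block $t'>t$.
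\item Gate $t$ misses all rests of block $t-1$, and meets the rest of the sentinel in block $t$ if $t\le T$.
\item Every door of round $t$ meets all rests of some slot of block $t-1$. Indeed, $D_p(\alpha,\beta)$ contains $c_\lambda(p+1)$ and $c_\rho(p)$, and each door of token $r$ contains $c_\lambda(r+1)$ and $c_\rho(r-1)$.
\end{enumerate}

For $t\in[T+1]$, a \emph{$t$-checkpoint} consists of gate $t$ and a filling of block $t-1$. By (P2) it is an independent set of size $K+2=3m+1$. The gate is occupied by token $0$ if $t$ is odd and by token $K+1$ if $t$ is even. Every other token $i$ is in slot $i$. Let $I$ be the $1$-checkpoint and $J$ the $(T+1)$-checkpoint in which all values are $1$. Both satisfy~\eqref{eq:filling}. Finally, put
\[
\ell=T(2K+2)=6m(2S+1).
\]

\begin{claim}\label{cl:checkpoints}
Every reconfiguration sequence from $I$ to $J$ passes through a $t$-checkpoint for $t=1,\dots,T+1$, in this order.
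\end{claim}

\begin{proof}
Let $\tau_t$ be the first moment at which a long interval of round at least $t$ is occupied. It exists because $J$ contains gate $T+1$. We show that the tokens form a $t$-checkpoint at time $\tau_t$. This is clear for $t=1$, so let $t\ge2$.

By (P1), a rest of block $t'$ is adjacent only to rests of the same block and to long intervals of rounds at least $t'$. So up to time $\tau_t$ no token visits a rest of a block $t'\ge t$. Let $D$ be the long interval entered at time $\tau_t$. All long intervals contain $0$, so the other $K+1$ tokens are on rests. These rests lie in blocks at most $t-1$ and miss $D$. By (P1), the round of $D$ is exactly $t$, and all of these rests lie in block $t-1$. That block has $K+1$ slots and each slot is a clique, so the rests form a filling. By (P3), $D$ is not a door. Hence it is gate $t$.

A checkpoint contains only one long interval, so $\tau_1<\dots<\tau_{T+1}$.
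\end{proof}

Now fix $t\in[T]$, a $t$-checkpoint $X$ and a $(t+1)$-checkpoint $X'$. Between them they contain a filling $L_0,\dots,L_K$ of the left block $\lambda$ and a filling $R_1,\dots,R_{K+1}$ of the right block $\rho$, indexed by slots. Say that token $i\in[K]$ \emph{can cross} if some long interval meets $L_i$ and $R_i$ and misses $L_{i-1}$ and $R_{i+1}$.

\begin{claim}\label{cl:phase}
Every reconfiguration sequence from $X$ to $X'$ has at least $2K+2$ moves. There is one with exactly $2K+2$ moves if and only if every token $i\in[K]$ can cross.
\end{claim}

\begin{proof}
Each sentinel is on a gate in one of $X$, $X'$ and on a rest in the other, so it moves at least once. Each token $i\in[K]$ travels between $L_i$ and $R_i$. These lie on opposite sides of $0$, so it moves at least twice.

Suppose that there are no further moves. Then token $i\in[K]$ passes through a single interval $D$, which meets $L_i$ and $R_i$ and so is long. While token $i$ is on $D$, token $i-1$ is to the left of $0$. The only such interval that token $i-1$ visits is $L_{i-1}$. Similarly, token $i+1$ is on $R_{i+1}$. Thus token $i$ can cross.

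Conversely, suppose that all tokens can cross. First move the sentinel on gate $t$ to its rest in block $t$. Then let the tokens cross one at a time, in the order $1,\dots,K$ if $t$ is odd and $K,\dots,1$ if $t$ is even. When token $i$ crosses, the others are on $L_0,\dots,L_{i-1}$ and $R_{i+1},\dots,R_{K+1}$, so both of its moves are allowed. Finally move the other sentinel from block $t-1$ to gate $t+1$. This is allowed by (P1) and (P2).
\end{proof}

\begin{claim}\label{cl:cross}
All tokens $i\in[K]$ can cross if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item every register locked in round $t$ has the same value in the two fillings, and
\item if $t$ is even, then for each $j\in[m-1]$ the value of $R_{3j}$ is at most the value of $L_{3j}$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $D$ lets token $i$ cross. Then
\[
c_\lambda(i-1)\le\inf D<c_\lambda(i+1)\qquad\text{and}\qquad c_\rho(i-1)<\sup D\le c_\rho(i+1).
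\]
So $D$ belongs to round $t$, and it is not the gate. A door $D_p(\alpha,\beta)$ satisfies these inequalities only for $i\in\{p,p+1\}$. A door of token $r$ satisfies them only for $i=r$. Hence we may treat each register and each comparing token separately.

Let $p=3j-2$. Let $x$ be the value of $L_p$ and $x'$ the value of $R_{p+1}$. Every door $D_p(\alpha,\beta)$ meets $L_{p+1}$ and $R_p$, and misses $L_{p-1}$ and $R_{p+2}$. It meets $L_p$ exactly when $\alpha<x$, and it meets $R_{p+1}$ exactly when $\beta<x'$. Therefore
\begin{align*}
D_p(\alpha,\beta)\text{ lets token $p$ cross}&\iff \alpha<x\ \text{ and }\ \beta\ge x',\\
D_p(\alpha,\beta)\text{ lets token $p+1$ cross}&\iff \alpha\ge x\ \text{ and }\ \beta<x'.
\end{align*}
If the register is not locked, or if $x=x'$, then $D_p(x-1,x')$ and $D_p(x,x'-1)$ exist and let the two tokens cross. Suppose that the register is locked and both tokens can cross. The door used by token $p$ gives $x'\le\beta\le\alpha+1\le x$. The door used by token $p+1$ gives $x\le\alpha\le\beta+1\le x'$. So $x=x'$.

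Let $r=3j$. Let $y$ be the value of $L_r$ and $y'$ the value of $R_r$. Every door of token $r$ misses $L_{r-1}$ and $R_{r+1}$. If $t$ is odd, then $E_r$ meets $L_r$ and $R_r$. If $t$ is even, then $E_r(\alpha)$ meets both exactly when $y'\le\alpha\le y$, and such an $\alpha$ exists exactly when $y'\le y$.
\end{proof}

By Claims~\ref{cl:checkpoints}--\ref{cl:cross}, a sequence of at most $\ell$ moves exists if and only if there are fillings of blocks $0,\dots,T$ that agree with $I$ and $J$ and satisfy (a) and (b) in every round $t\in[T]$.

Suppose that such fillings exist. By (a) in round $2s$, register $j$ has a common value $x_{s,j}$ in blocks $2s-1$ and $2s$. Condition (a) in round $2s-1$ gives (R1). Let $y$ and $y'$ be the values in slot $3j$ of blocks $2s-1$ and $2s$, respectively. Then \eqref{eq:filling} and (b) give
\[
f_{s,j}(x_{s,j})\le y'\le y\le g_{s,j}(x_{s,j+1}),
\]
which is (R2).

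Conversely, take a solution. In blocks $2s-1$ and $2s$, give register $j$ the value $x_{s,j}$, and give slot $3j$ the value $f_{s,j}(x_{s,j})$. These are fillings by (R2). Fill blocks $0$ and $T$ as in $I$ and $J$. Condition (b) holds with equality. Condition (a) follows from (R1), since no register is locked in rounds $1$ and $T$.

The graph has $\Oh(mSq^2)$ vertices. After scaling by $q+2$, all endpoints are integers that can be computed in logarithmic space.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:np} and~\ref{thm:param}]
By~\cite[Theorem~1]{BFHM}, a shortest sequence has $\Oh(kn^2)$ moves if it exists. We can guess it move by move while storing only the current set and a counter. So the problem is in NP, and it is in XNLP when parameterized by $k$.

Lemmas~\ref{lem:registers} and~\ref{lem:main} give a logspace reduction from \gcsp\ with $k\le6\kappa$ and $\ell\le96\kappa N$. For $N=\kappa$ we have $k=\Oh(\kappa)$ and $\ell=\Oh(\kappa^2)$. All the hardness statements now follow from Theorem~\ref{thm:grid}.
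\end{proof}

\section{Upper bound: The Algorithm}

In this section we prove Theorem~\ref{thm:algorithm}. The idea is that a token making few moves separates the tokens on its left from those on its right, and that its moves can be guessed.

Let $G$, $I$, $J$, $\ell$ be an instance with $\ell\ge1$, and number the tokens $1,\dots,k$. Add two isolated intervals, one to the left and one to the right of all the others, occupied by new tokens $0$ and $k+1$. A \emph{route} of token $i$ is a walk in $G$ from its initial interval to its final interval. Routes $W_a,\dots,W_b$ of consecutive tokens are \emph{compatible} if their moves can be interleaved so that the current intervals are always pairwise disjoint and in the right order. We are looking for compatible routes $W_0,\dots,W_{k+1}$ of total length at most $\ell$.

\begin{lemma}\label{lem:glue}
If $W_a,\dots,W_b$ are compatible and $W_b,\dots,W_c$ are compatible, then $W_a,\dots,W_c$ are compatible.
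\end{lemma}

\begin{proof}
The moves of $W_b$ cut each of the two interleavings into the same number of pieces. For each position of token $b$, perform the corresponding piece of the first interleaving and then that of the second. Then perform the next move of $W_b$. At all times the tokens $a,\dots,b-1$ are to the left of token $b$ and the tokens $b+1,\dots,c$ are to its right. So the two groups never interfere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Put $r=\lceil\sqrt{\ell}\,\rceil$. We build a weighted acyclic digraph. Its vertices are the pairs $(i,W)$, where $W$ is a route of token $i$ of length at most $r$. For $a<b\le a+r$, there is an arc from $(a,W_a)$ to $(b,W_b)$ if these routes extend to compatible routes $W_a,W_{a+1},\dots,W_b$. The weight of the arc is the minimum total length of $W_{a+1},\dots,W_b$ in such an extension.

This weight is a distance in an auxiliary digraph. A state of that digraph consists of a position in $W_a$, a position in $W_b$, and an interval for each of the at most $r-1$ tokens in between, all disjoint and in the right order. A transition is one move, where tokens $a$ and $b$ must follow their routes. Moves of token $a$ cost $0$ and all other moves cost $1$. There are $n^{\Oh(r)}$ pairs $(i,W)$ and $n^{\Oh(r)}$ states, so all arcs and weights can be computed in time $n^{\Oh(r)}$.

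Tokens $0$ and $k+1$ have only the trivial route. By Lemma~\ref{lem:glue}, a path of weight at most $\ell$ between their two vertices yields a reconfiguration sequence of length at most $\ell$. Conversely, in such a sequence at most $\ell/(r+1)<r$ tokens make more than $r$ moves. The remaining tokens, together with their routes, therefore form a path of weight at most $\ell$. One shortest path computation decides whether such a path exists.
\end{proof}

\section{Hardness result for directed path graphs}

We reduce from the following problem of Wrochna, which is also the starting point of the hardness proof in~\cite{BFHM}. Let $H$ be a digraph, possibly with loops. A word over $V(H)$ is an \emph{$H$-word} if every two consecutive letters form an arc of $H$. The problem \textsf{$H$-Word Reachability} asks whether one given $H$-word can be turned into another by changing single letters, passing through $H$-words only.

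\begin{theorem}[{\cite[Theorem~3]{W}}]\label{thm:words}
For some fixed digraph $H$, \textsf{$H$-Word Reachability} is PSPACE-complete.
\end{theorem}

As in the reduction for split graphs~\cite{split}, our tokens sit on simplicial vertices, and a token can use a connecting vertex only if all its other neighbors are empty. There, one large clique ensures that only one token is in transit at a time. Here cliques must be small, so we achieve this by leaving room for only one token to move.

A \emph{network} is a simple graph $\Gamma$, whose vertices we call \emph{nodes}, together with a non-empty set $U_v$ of \emph{points} for each node $v$. We call $U_v$ the \emph{home} of $v$. Adjacent nodes must have disjoint homes, but other homes may overlap. A graph $G$ \emph{realizes} the network if its vertices are the points and one \emph{bridge} for each edge of $\Gamma$, and
\begin{itemize}
\item no two points are adjacent;
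\item the points adjacent to the bridge of $uv$ are exactly those of $U_u\cup U_v$;
\item bridges of edges with a common node are adjacent.
\end{itemize}
Other pairs of bridges may or may not be adjacent.

A \emph{placement} consists of a node $z$, the \emph{hole}, and an injective map $\pi$ that gives each node $v\ne z$ a point $\pi(v)\in U_v$. Its image is an independent set of $G$, and we call the points of the image \emph{occupied}. Suppose that $v$ is a neighbor of $z$ and that $\pi(v)$ is the only occupied point of $U_z\cup U_v$. Then a \emph{step} from $z$ to $v$ makes $v$ the hole and gives $z$ an arbitrary point of $U_z$. After a step, the home of the new hole has no occupied point.

\begin{lemma}\label{lem:network}
Let $G$ realize a network, let $I$ be the image of a placement, and let $J$ be a set of points. Then $I$ and $J$ are reconfigurable in $G$ if and only if some sequence of steps turns this placement into one with image $J$.
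\end{lemma}

\begin{proof}
A step is carried out by two moves, in which the token on $\pi(v)$ passes through the bridge of $zv$.

For the converse, consider a move from the image of a placement with hole $z$. It takes a token to a bridge, and this bridge has exactly one occupied neighbor. The bridge of an edge avoiding $z$ has at least two. So the move takes the token on $\pi(v)$ to the bridge of $zv$, for some $v$, and $\pi(v)$ was the only occupied point of $U_z\cup U_v$.

At this moment every other bridge has at least two neighbors holding tokens. If its edge is $ww'$ with $w,w'\notin\{z,v\}$, these are $\pi(w)$ and $\pi(w')$. If its edge is $zw$ or $vw$, these are $\pi(w)$ and the bridge of $zv$. Hence no token can move to another bridge. The next move therefore takes the token from the bridge of $zv$ to a point of $U_z$ or of $U_v$. In the first case the two moves form a step. In the second case they have the same effect as a step from $z$ to $v$ followed by a step back. Either way we reach the image of a placement. Since $J$ contains no bridge, the lemma follows by induction.
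\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
The problem is in $\mathrm{NPSPACE}=\mathrm{PSPACE}$. For hardness, fix $H$ as in Theorem~\ref{thm:words}, and let $a$ and $b$ be $H$-words of length $N$.

\medskip\noindent\emph{The network.}
Start with a path $h_1,h'_1,h_2,\dots,h'_{N-1},h_N$, the \emph{spine}. For each $i\in[N]$ create a point $d_i$ and points $p_{i,\sigma}$ for $\sigma\in V(H)$. Then add the following nodes.
\begin{itemize}
\item A \emph{control} node $e_i$.
\item For each $\sigma\in V(H)$, a \emph{letter} node $(i,\sigma)$, adjacent only to $e_i$.
\item For each $H$-word $(w_j)$ indexed by $j\in\{i-1,i,i+1\}\cap[N]$, a \emph{corridor}. This is a path from $h_i$ to $e_i$ with new inner nodes. The inner nodes are alternately \emph{test} nodes and \emph{plain} nodes, beginning and ending with a test node. There is one test node for each index $j$, and we say that it \emph{tests} the point $p_{j,w_j}$.
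\end{itemize}
The home of the letter node $(i,\sigma)$ is $\{p_{i,\sigma},d_i\}$. Every other node gets a new \emph{private} point. The home of a test node consists of its private point and the point that it tests. The home of a spine, plain or control node is just its private point. Adjacent nodes have disjoint homes, as required.

For an $H$-word $w$ of length $N$, let $\pi_w$ be the following placement with hole $h_1$. The node $(i,w_i)$ gets $d_i$. Each node $(i,\sigma)$ with $\sigma\ne w_i$ gets $p_{i,\sigma}$. All the remaining nodes get their private points. Let $I$ and $J$ be the images of $\pi_a$ and $\pi_b$.

\begin{claim}\label{cl:words}
Some sequence of steps turns $\pi_a$ into a placement with image $J$ if and only if $b$ is reachable from $a$.
\end{claim}

\begin{proof}
Let $w$ and $w'$ be $H$-words that differ only at position $i$. We turn $\pi_w$ into $\pi_{w'}$. Move the hole along the spine to $h_i$, and then to $e_i$ through the corridor given by the letters of $w$. Give every node left behind its private point. These steps are allowed because the tested points $p_{j,w_j}$ are unoccupied. Step to $(i,w_i)$ and back, giving this node the point $p_{i,w_i}$. Step to $(i,w'_i)$ and back, giving this node the point $d_i$. Now $p_{i,w'_i}$ is unoccupied, so the hole can return to $h_1$ through the corridor given by the letters of $w'$. This proves one direction.

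For the other, say that position $j$ \emph{holds} $\sigma$ if the node $(j,\sigma)$ has the point $d_j$. A position holds at most one letter, and this can change only in a step between $e_j$ and a letter node. Observe also that
\begin{equation}\label{eq:test}
\text{whenever the hole is at a node testing $p_{j,\sigma}$, position $j$ holds $\sigma$.}
\end{equation}
Indeed, $p_{j,\sigma}$ is then unoccupied, and the only other point in the home of $(j,\sigma)$ is $d_j$.

We show by induction that, whenever the hole is on the spine, the positions hold an $H$-word reachable from $a$. Consider an excursion of the hole away from the spine. It starts and ends at the same node $h_i$, and it can affect only position $i$. If it does not visit $e_i$, then it affects no position. Otherwise, after its last visit to $e_i$, the hole passes through every node of one corridor, and meanwhile no position changes. By~\eqref{eq:test}, the positions in $\{i-1,i,i+1\}\cap[N]$ hold the $H$-word of that corridor. So when the excursion ends, the positions again hold an $H$-word, which differs from the previous one at most at position $i$.

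Finally, consider a placement with image $J$. The private point of $h_1$ is not in $J$, so the hole is $h_1$. The point $p_{i,b_i}$ is not in $J$, so position $i$ holds $b_i$ for every $i$. Hence $b$ is reachable from $a$.
\end{proof}

\noindent\emph{The graph.}
It remains to realize the network by a directed path graph of bounded bandwidth. We partition the points into small rooted trees, called \emph{branches}. Each branch is a \emph{source} or a \emph{sink}, and has an \emph{index}.
\begin{itemize}
\item The private point of $h_i$, or of a plain node in a corridor from $h_i$, is by itself a source of index $i$.
\item The private point of $e_i$ is the root of a source of index $i$, and $d_i$ is its only child.
\item The private point of $h'_j$ is by itself a sink of index $j$.
\item Each point $p_{j,\sigma}$ is the root of a sink of index $j$. Its children are the private points of the nodes that test it.
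\end{itemize}
Take a directed path $t_0\to t_1\to\dots\to t_N$ of new vertices. Orient each source of index $i$ towards its root, and add an arc from the root to $t_{i-1}$. Orient each sink of index $j$ away from its root, and add an arc from $t_j$ to the root. The result is an oriented tree.

For each edge $uv$ of the network, $U_u\cup U_v$ is the union of two paths. One ends at the root of a source of some index $i$. The other starts at the root of a sink of some index $j$ with $|i-j|\le1$. For an edge at a letter node $(i,\sigma)$, the first path consists of $d_i$ and the private point of $e_i$, and the second is the single point $p_{i,\sigma}$. For every other edge, the two paths are the two homes. Since $j\ge i-1$, these paths together with $t_{i-1},\dots,t_j$ form a directed path in the tree. Let this path represent the bridge of $uv$, and let each point be represented by its one-vertex path.

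The intersection graph $G$ of all these paths is a directed path graph, and it can be built in polynomial time. It realizes the network: a bridge contains exactly the points of $U_u\cup U_v$, and two bridges with a common node share the home of that node. By Lemma~\ref{lem:network} and Claim~\ref{cl:words}, $I$ and $J$ are reconfigurable in $G$ if and only if $b$ is reachable from $a$.

Give each point the index of its branch, and each bridge the index of its source. Only $\Oh(|V(H)|^3)$ vertices of $G$ have any given index, and the indices of adjacent vertices differ by at most $2$. Ordering the vertices by index shows that $G$ has bandwidth $\Oh(|V(H)|^3)$, which is a constant. This also bounds its degree and its clique number.
\end{proof}

\end{document}
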